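\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\pa}{\partial}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Scattering for the classical Heisenberg ferromagnet\\[2pt] on the lattice at the scaling critical regularity}
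\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the dynamics of the classical Heisenberg ferromagnet
\begin{equation}\label{HF}\tag{HF}
\pa_tS=S\times\Delta S,\qquad S:\R\times\Z^d\to\Sph,\qquad d\ge3,
\end{equation}
where $\Delta$ is the lattice Laplacian. We prove that every solution of small energy converges to a ferromagnetic ground state and scatters to a linear spin wave. No decay of the data is assumed beyond finite energy. In fact only the discrete $\dot H^{d/2}$ norm has to be small, so the estimates are uniform in the lattice spacing. We also prove an $\ell^2$ Lipschitz bound that is uniform in time. It follows that the finite difference approximation of Sulem, Sulem and Bardos (1986) converges to the Schr\"odinger map flow for all small data at the critical regularity.

The proof uses a dyadic decomposition in the group velocity, a lattice form of the decomposition of the Duhamel term of Bejenaru, Ionescu, Kenig and Tataru (2011), and a moving frame transported along frequency truncations of the solution.
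\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification} (2020): 37K60; 35Q55; 35B40; 65M12.\\
{\it Key words and phrases}: Heisenberg ferromagnet, discrete Schr\"odinger maps, spin waves, scattering, local smoothing, critical regularity, continuum limit.}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the large time behavior of solutions to the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\pa_tS=S\times\Delta S,&(t,n)\in\R\times\Z^d,\\
S|_{t=0}=S_0,
\end{cases}
\end{equation}
where $d\ge3$ and the spins $S(t,n)$ are unit vectors in $\R^3$. With $e_1,\dots,e_d$ the standard basis of $\Z^d$, we write
\[
\tau_mf(n):=f(n+m),\qquad\tau_j:=\tau_{e_j},\qquad\nabla_j:=\tau_j-1,\qquad\Delta:=\sum_{j=1}^d(\tau_j+\tau_j^{-1}-2).
\]
Equation \eqref{eq} is the Hamiltonian flow of the exchange energy
\[
\En(S):=\frac12\|\nabla S\|_{\ell^2}^2=\sum_{n\in\Z^d}\sum_{j=1}^d\big(1-S(n)\cdot S(n+e_j)\big).
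\]

Suppose that $\En(S_0)<\infty$. Then \eqref{eq} is an ordinary differential equation with a smooth vector field on the affine space $S_0+\ell^2$. It preserves $|S(n)|$ and $\En$, and $\|\pa_tS\|_{\ell^2}\lesssim\En^{1/2}$. Hence there is a unique global solution. Moreover $S(t,n)$ has a limit $Q\in\Sph$ as $|n|\to\infty$, which does not depend on $t$ (see Lemma \ref{limit}). The constant $Q$ is a ferromagnetic ground state. The linearization at $Q$ is
\begin{equation}\label{lin}
\pa_tw=Q\times\Delta w,\qquad w\perp Q.
\end{equation}
Its solutions $e^{tQ\times\Delta}w_0$ are called spin waves. After identifying $Q^\perp$ with $\C$, equation \eqref{lin} is the discrete Schr\"odinger equation $(i\pa_t+\Delta)w=0$.

We answer two questions. The first is whether the ground states are asymptotically stable in the energy space, with spin waves describing the solution for large times (Theorem \ref{main} and Corollary \ref{energy}). The second is whether \eqref{eq} is a stable and convergent approximation of its continuum limit at the scaling critical regularity (Theorems \ref{stab} and \ref{conv}).

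\subsection{Background and known results}
The formal continuum limit of \eqref{eq} is the Schr\"odinger map equation
\begin{equation}\label{SM}
\pa_t\phi=\phi\times\Delta_x\phi,\qquad\phi:\R\times\R^d\to\Sph.
\end{equation}
Sulem, Sulem and Bardos \cite{SSB} used \eqref{eq} to construct local smooth solutions of \eqref{SM}, and global weak solutions as limits along subsequences. The critical theory of \eqref{SM} came later and rests on dispersive estimates. Ionescu and Kenig \cite{IK} and Bejenaru \cite{B08} treated small data in the critical Besov space for $d\ge3$; a new proof is given in \cite{B26}. The critical Sobolev space was reached in \cite{BIK} for $d\ge4$, and by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} for all $d\ge2$. See \cite{Li} for K\"ahler targets.

On the lattice, dispersion is weaker. Stefanov and Kevrekidis \cite{SK} showed that $e^{it\Delta}$ decays at the rate $|t|^{-d/3}$, and obtained Strichartz estimates and decay of small solutions of the discrete nonlinear Schr\"odinger equation. Their method applies to \eqref{eq} if $\|S_0-Q\|_{\ell^2}$ is small. This norm may be infinite for data of arbitrarily small energy, and it tends to infinity in the continuum limit. Nonlinear lattices, including spin lattices \cite{ZFF}, also carry localized time periodic solutions. Energy thresholds for such solutions were predicted by Flach, Kladko and MacKay \cite{FKM}, and thresholds were proved for the discrete nonlinear Schr\"odinger equation by Weinstein \cite{W}.

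Ignat and Zuazua \cite{IZ} showed that the Strichartz and local smoothing estimates of the continuum do not hold uniformly in the lattice spacing. Hong and Yang \cite{HY1,HY2} proved uniform Strichartz estimates with a loss of derivatives, and used them for subcritical continuum limits with power nonlinearities. In one dimension, Killip, Ouyang, Visan and Wu \cite{KOVW} obtained the continuum limit of the Ablowitz--Ladik system for $L^2$ data. That system is related to an integrable spin chain. We know of no earlier result for \eqref{eq} on scattering in the energy space, or on bounds at the critical regularity that are uniform in the spacing.

\subsection{Scaling critical Sobolev index}
For $f\in\ell^2(\Z^d)$ and $a\ge0$ we put $\|f\|_{\dot H^a}:=\|(-\Delta)^{a/2}f\|_{\ell^2}$. For $a\ge1$ this equals $\|\nabla f\|_{\dot H^{a-1}}$, and we use the latter expression whenever $\nabla f\in\ell^2$. The space $\dot H^1$ consists of the functions with $\nabla f\in\ell^2$ that vanish at infinity.

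If $S$ solves \eqref{eq}, then $S(t/h^2,x/h)$ solves the finite difference approximation of \eqref{SM} on $h\Z^d$. Its $\dot H^a(h\Z^d)$ norm is $h^{d/2-a}\|S\|_{\dot H^a}$. Thus the critical index is $d/2$. The corresponding index for $\nabla S$ is denoted throughout by
\[
s:=\frac{d-2}{2}\ \ge\ \frac12.
\]
Since $0\le-\Delta\le4d$, the energy controls the critical norm:
\begin{equation}\label{Econtrol}
\|S\|_{\dot H^{d/2}}^2\le2(4d)^s\En(S).
\end{equation}

The lattice has a second critical scaling. A free wave packet of unit $\ell^2$ norm, with frequencies within $\rho$ of $(\pi/2,\dots,\pi/2)$, keeps its shape for a time $\rho^{-3}$. The fourth power of its space-time $L^4$ norm is therefore at least of order $\rho^{d-3}$. So for $d=3$ cubic interactions are critical at these frequencies as well.

\subsection{Main results}
All constants in the following statements depend only on $d$.

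\begin{theorem}[Scattering at the critical regularity]\label{main}
Let $d\ge3$. There are $\eps_0>0$ and $C>0$ such that, if $\En(S_0)<\infty$ and $\|S_0\|_{\dot H^{d/2}}\le\eps_0$, then the solution of \eqref{eq} satisfies
\begin{equation}\label{bounds}
\sup_{t\in\R}\|S(t)\|_{\dot H^{d/2}}\le C\|S_0\|_{\dot H^{d/2}},\qquad\|\nabla S\|_{L^4(\R\times\Z^d)}\le C\En(S_0)^{1/2}.
\end{equation}
Moreover, there are $w_\pm\in\dot H^1$ with values in $Q^\perp$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\Big(\|S(t)-Q\|_{\ell^\infty}+\big\|S(t)-Q-e^{tQ\times\Delta}w_\pm\big\|_{\dot H^1}\Big)=0.
\end{equation}
\end{theorem}

The energy in Theorem \ref{main} may be arbitrarily large. By \eqref{Econtrol}, the theorem contains the following statement.

\begin{corollary}[Asymptotic stability in the energy space]\label{energy}
Let $d\ge3$. Every solution of \eqref{eq} with sufficiently small energy satisfies \eqref{bounds} and \eqref{scat}.
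\end{corollary}

\begin{remark}
Some smallness is necessary. A configuration in which finitely many spins equal $-Q$ and all others equal $Q$ is a stationary solution of finite energy. Corollary \ref{energy} gives a positive lower bound for the energy of any nonconstant stationary solution, time periodic solution or traveling wave.
\end{remark}

\begin{remark}
We make no claim for $d\le2$. The wave packets described above show that in those dimensions the $L^4$ bound in \eqref{bounds} already fails for \eqref{lin}.
\end{remark}

\begin{theorem}[Uniform stability]\label{stab}
Let $d\ge3$. There are $\eps_1>0$ and $C>0$ with the following property. If $S_0$ and $S_0'$ have finite energy and $\dot H^{d/2}$ norms at most $\eps_1$, then the corresponding solutions satisfy
\[
\sup_{t\in\R}\|S(t)-S'(t)\|_{\ell^2}\le C\|S_0-S_0'\|_{\ell^2}.
\]
\end{theorem}

A map in $H^{d/2}(\R^d)$ need not be continuous, so it has to be averaged at the scale of the mesh before it is sampled. Fix an even function $\varphi\in C_0^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Let $J_h$ be the Fourier multiplier on $\R^d$ with symbol $\prod_j\varphi(2h\xi_j)$. Fix also a smooth map $\Pi:\R^3\to\R^3$ with $\Pi(y)=y/|y|$ for $|y|\ge1/2$.

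\begin{theorem}[Continuum limit at the critical regularity]\label{conv}
Let $d\ge3$. There is $\eps_2>0$ with the following property. Let $\phi_0:\R^d\to\Sph$ satisfy $\phi_0-Q\in H^{d/2}(\R^d)$ and $\|\phi_0-Q\|_{\dot H^{d/2}(\R^d)}\le\eps_2$. For $0<h\le1$ let $S^h$ be the solution of \eqref{eq} with $S^h(0,n)=\Pi(J_h\phi_0)(hn)$, and put
\[
\phi_h(t,x):=S^h\big(t/h^2,\lfloor x/h\rfloor\big).
\]
Then there is a distributional solution $\phi$ of \eqref{SM} with $\phi(0)=\phi_0$ such that
\[
\lim_{h\to0}\ \sup_{|t|\le T}\|\phi_h(t)-\phi(t)\|_{L^2(\R^d)}=0\qquad\text{for every }T>0.
\]
The map $\phi$ is the limit in $L^\infty(\R;L^2)$, as $\eta\to0$, of the global smooth solutions of \eqref{SM} with data $\Pi(J_\eta\phi_0)$.
\end{theorem}

\begin{remark}
Theorem \ref{stab} and the first bound in \eqref{bounds} are scale invariant. They hold on $h\Z^d$ with constants independent of $h$, although the scheme contains no filter or numerical viscosity and its linear part lacks uniform Strichartz estimates.
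\end{remark}

\subsection{Strategy, difficulties and ideas of the proof}
We follow the general plan of \cite{BIKT}. In a moving frame, $\nabla S$ solves a magnetic Schr\"odinger equation. The magnetic term is estimated by combining local smoothing and maximal function bounds. This method goes back to Kenig, Ponce and Vega \cite{KPV}, and we use it in the directional form of \cite{IK}. Although $\nabla$ is bounded on $\ell^2$, the derivative loss is still present, because the ratio of two interacting frequencies can be arbitrarily large.

The lattice creates three difficulties. First, the group velocity vanishes on all of $\pi\Z^d$, so local smoothing fails at some high frequencies. We therefore use two dyadic decompositions: one in the frequency, which measures regularity, and one in the group velocity, which governs smoothing. The leading magnetic term involves only central differences, whose symbols vanish where smoothing is lost.

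Second, for $d=3$ the decay near the inflection points is too slow for the usual proof of the maximal function estimate. We replace the maximal function space by its sum with $L^4$.

Third, the connection of the Coulomb frame contains an inverse derivative of a quadratic expression, which is badly suited to slowly dispersing high frequency waves. We transport the frame along linear frequency truncations of $S$ instead. This construction is modeled on the gauges of Tao \cite{T01,T04} and of Sterbenz and Tataru \cite{ST} for wave maps. It expresses every coefficient of the equation as an integral over scales of products of one type, and a single estimate (Proposition \ref{integ}) handles them all.

\subsection{Organization of the paper}
Section \ref{pre} contains the notation, the estimates for free solutions and the function spaces. Section \ref{duh} treats the Duhamel term. In Section \ref{mul} we prove bilinear estimates and estimates for potential and magnetic terms. In Section \ref{gauge} we construct the frame and estimate the nonlinearity. The main theorems are proved in Section \ref{proofs}. The equation in the frame is derived in Appendix \ref{app}.

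\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The constants never depend on the time interval or on the energy. The dot product on $\C^3$ is bilinear. We put
\[
L:=i\pa_t+\Delta,\qquad D_j:=\tau_j-\tau_j^{-1},\qquad\omega(\xi):=\sum_{j=1}^d(2-2\cos\xi_j).
\]
The symbols of $e^{it\Delta}$ and $D_j$ are $e^{-it\omega}$ and $2i\sin\xi_j$. For $\xi$ in the torus $[-\pi,\pi]^d$ let
\[
|\xi|:=\max_j|\xi_j|,\qquad\sigma(\xi):=\max_j\dist(\xi_j,\pi\Z).
\]
Then $\sigma\sim|\nabla_\xi\omega|$, $\sigma(\xi)\le|\xi|$ and $|\sigma(\xi+\xi')-\sigma(\xi)|\le|\xi'|$. The \emph{spectrum} of a function is the support of its Fourier transform in $n$. The letters $\lambda,\mu,\nu,N$ denote elements of $\{1,\frac12,\frac14,\dots\}$, and
\[
\kappa(\lambda,\nu):=\min(\lambda/\nu,\nu/\lambda)^{1/4}.
\]
By Schur's test, the matrix $\kappa$ is bounded on square summable sequences.

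\emph{Decomposition in frequency.} For $0<r\le\frac12$ let $R_{\le r}$ have the symbol $\prod_j\varphi(\xi_j/r)$. For $\frac12\le r\le1$ let $R_{\le r}:=(2-2r)R_{\le1/2}+(2r-1)$, so that $R_{\le1}$ is the identity. Put $R_\lambda:=R_{\le\lambda}-R_{\le\lambda/2}$. Its symbol is supported in $\lambda/2\le|\xi|\le4\lambda$.

\emph{Decomposition in velocity.} Let $\varphi_1:=1$, and let $\varphi_\nu(\theta):=\varphi(\dist(\theta,\pi\Z)/\nu)$ for $\nu\le\frac12$. Let $P_{\nu,j}$ have the symbol
\[
\chi_{\nu,j}(\xi):=(\varphi_\nu-\varphi_{\nu/2})(\xi_j)\prod_{k<j}\varphi_{\nu/2}(\xi_k)\prod_{k>j}\varphi_\nu(\xi_k),
\]
and put $P_\nu:=\sum_jP_{\nu,j}$. The sums telescope, so $\sum_\nu P_\nu$ is the identity on $\ell^2$. On the support of $\chi_{\nu,j}$ we have $\nu/2\le\dist(\xi_j,\pi\Z)\le\sigma(\xi)\le2\nu$.

The letter $\K$ denotes any convolution in $n$ whose kernel has $\ell^1$ norm $\lesssim1$. It may change from one occurrence to the next. Such operators are bounded in all the norms below, since these are translation invariant. A symbol supported in $\{\sigma\lesssim r\}$, whose derivatives of order $k$ are $O(r^{-k})$, has a kernel of size $O(r^d(1+r|n|)^{-d-1})$. Hence all the operators just defined are of type $\K$, and
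\begin{equation}\label{symb}
R_\lambda=\lambda^{-2d}\K\Delta^d,\qquad D_jP_\nu=\nu P_\nu\K,\qquad r\pa_rR_{\le r}=r^{-1}\sum_j\sum_{\lambda\sim r}\K R_\lambda\nabla_j.
\end{equation}
If $f$ has spectrum in $\{|\xi|\lesssim r\}$, then for the same reason
\begin{equation}\label{bern}
\nabla_jf=r\K f,\qquad D_jf=r\K f,\qquad\|f\|_{\ell^\infty}\lesssim r^{d/p}\|f\|_{\ell^p}.
\end{equation}

\begin{lemma}\label{limit}
Let $f$ be bounded with $\nabla f\in\ell^2$. Then
\begin{equation}\label{qual}
\|r\pa_rR_{\le r}f\|_{\ell^\infty}\lesssim\min\big(r^s\|\nabla f\|_{\ell^2},\ r^{-1}\|\nabla f\|_{\ell^\infty}\big).
\end{equation}
The function $f$ has a limit $f(\infty)$ at infinity, $R_{\le r}f\to f(\infty)$ uniformly as $r\to0$, and $\|f-f(\infty)\|_{\ell^\infty}\lesssim\|\nabla f\|_{\ell^2}$. In particular $\dot H^1$ is complete.
\end{lemma}

\begin{proof}
The bound \eqref{qual} follows from \eqref{symb} and \eqref{bern}. It is integrable against $dr/r$, so $R_{\le r}f$ has a uniform limit, at distance $\lesssim\|\nabla f\|_{\ell^2}$ from $f$. The limit is constant because $\|\nabla R_{\le r}f\|_{\ell^\infty}\to0$. Finally, $f-R_{\le r}f$ belongs to $\ell^2$ and hence vanishes at infinity.
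\end{proof}

\subsection{Estimates for solutions to the free equation}
Space-time norms are taken over $I\times\Z^d$, where $I=[0,T]$. We write $L^p$ for $L^p(I\times\Z^d)$ and $L^p\ell^q$ for $L^p(I;\ell^q)$. If $n'$ denotes the coordinates of $n$ other than $n_j$, we put
\[
\|u\|_{L_j^{p,q}}:=\big\|\,\|u\|_{L^q_{t,n'}}\big\|_{\ell^p_{n_j}}.
\]
The norm that collects the linear estimates is
\[
\|u\|_{X_{\nu,j}}:=\|u\|_{L^\infty\ell^2}+\nu^{-\frac s2}\|u\|_{L^4}+\nu^{\frac12}\|u\|_{L_j^{\infty,2}}+\one_{\{\nu<1\}}\,\nu^{-s-\frac12}\sum_{k=1}^d\|u\|_{L_k^{2,\infty}}.
\]

\begin{lemma}[Strichartz, smoothing and maximal function estimates]\label{free}
We have
\[
\|e^{it\Delta}P_{\nu,j}f\|_{X_{\nu,j}}\lesssim\|f\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The $L^\infty\ell^2$ bound is clear. For the $L_j^{\infty,2}$ bound, fix $n_j$ and use Plancherel's theorem in $n'$. On each of the intervals $0<\pm\xi_j<\pi$, take $2-2\cos\xi_j$ as a new variable. The Jacobian is $2|\sin\xi_j|\gtrsim\nu$, so Plancherel's theorem in $t$ gives the bound $\nu^{-1/2}\|f\|_{\ell^2}$.

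The other two bounds follow by the $TT^*$ argument. The kernel $K(t,n)$ of $e^{it\Delta}P_{\nu,j}^2$ is a product of $d$ one dimensional oscillatory integrals, whose amplitudes have total variation $O(1)$. If $\nu\le\frac12$, then $|\cos\xi_k|\ge\cos1$ on their supports, and van der Corput's lemma bounds each factor by $C\min(\nu,|t|^{-1/2})$. If $\nu=1$, the second and third derivatives of the phase do not vanish together, and each factor is $O((1+|t|)^{-1/3})$. As $d\ge3$, in both cases
\[
|K(t,n)|\lesssim\nu^{2s}|t|^{-1}.
\]
By interpolation, $e^{it\Delta}P_{\nu,j}^2$ maps $\ell^{4/3}$ to $\ell^4$ with norm $\lesssim\nu^s|t|^{-1/2}$. The Hardy--Littlewood--Sobolev inequality gives the $L^4$ bound.

Let $\nu\le\frac12$. For $|n|\lesssim\nu|t|$ we use the bound $|K|\lesssim\min(\nu,|t|^{-1/2})^d$. For $|n|\gg\nu|t|$ the phase is nonstationary and we integrate by parts. This gives $|K(t,n)|\lesssim\nu^d(1+\nu|n|)^{-d/2}$ for all $t$. Since $d\ge3$, we get $\|K\|_{L_k^{1,\infty}}\lesssim\nu^{2s+1}$. By Young's inequality, convolution with $K$ maps $L_k^{2,1}$ to $L_k^{2,\infty}$ with this norm, which gives the last bound.
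\end{proof}

\subsection{Function spaces and their properties}
\begin{definition}[Solution spaces and auxiliary spaces]
For $u\in L^\infty\ell^2$ and $F\in L^1\ell^2$ we put $\|u\|_{X_\nu}:=\sum_j\|P_{\nu,j}u\|_{X_{\nu,j}}$ and
\[
\|F\|_{Y_\nu}:=\sum_j\inf\Big\{\nu^{\frac s2}\|F_1\|_{L^{4/3}}+\nu^{-\frac12}\|F_2\|_{L_j^{1,2}}\ :\ P_{\nu,j}F=P_{\nu,j}(F_1+F_2)\Big\}.
\]
We then define
\begin{align*}
\|u\|_X^2&:=\sum_\nu\|u\|_{X_\nu}^2,&\|u\|_{X^s}^2&:=\sum_NN^{2s}\|R_Nu\|_X^2,\\
\|F\|_Y^2&:=\sum_\nu\|F\|_{Y_\nu}^2,&\|F\|_{Y^s}^2&:=\sum_NN^{2s}\|R_NF\|_Y^2.
\end{align*}
\end{definition}

\begin{definition}[Spaces for the coefficients]
Let
\[
M:=\Big(\bigcap_kL_k^{2,\infty}\Big)+L^4,\qquad B:=\Big(\bigcap_kL_k^{1,\infty}\Big)+L^2,
\]
with the usual norms of sums and intersections. For $w\in L^\infty\ell^2$ we put
\[
z_\lambda(w):=\lambda^{-\frac12}\|R_\lambda w\|_M+\lambda^{\frac s2}\|R_\lambda w\|_{L^4}+\lambda^s\|R_\lambda w\|_{L^\infty\ell^2},\qquad\|w\|_Z^2:=\sum_\lambda z_\lambda(w)^2.
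\]
\end{definition}

All these norms are invariant under translations in $n$ and under complex conjugation. By almost orthogonality, $\|u\|_{L^\infty\ell^2}\lesssim\|u\|_X$ and $\sup_t\|w(t)\|_{\dot H^s}\lesssim\|w\|_Z$. The norms of $M$ and $B$ depend monotonically on the modulus of the function, and
\begin{equation}\label{MB}
\big\||f|^2\big\|_B\sim\|f\|_M^2,\qquad\|fg\|_B\lesssim\|f\|_M\|g\|_M.
\end{equation}

\begin{lemma}\label{basic}
Let $[w]_\nu:=\min(\nu^{-1/2}\|w\|_M,\ \nu^{s/2}\|w\|_{L^4})$. Then
\begin{gather}
\|w\,P_\nu u\|_{L^2}\lesssim[w]_\nu\|u\|_{X_\nu},\qquad\|wg\|_{Y_\nu}\lesssim[w]_\nu\|g\|_{L^2},\label{holder}\\
z_\lambda(u)\lesssim\lambda^s\|R_\lambda u\|_X,\label{XZ}\\
\|R_\lambda w\|_{L^4\ell^\infty}\lesssim\lambda^{\frac12}z_\lambda(w),\qquad\|R_\lambda w\|_{L^\infty}\lesssim\lambda z_\lambda(w).\label{Zinf}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{holder} follow from H\"older's inequality in the forms
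\[
L_j^{2,\infty}\cdot L_j^{\infty,2}\subset L^2,\qquad L^4\cdot L^4\subset L^2,\qquad L_j^{2,\infty}\cdot L^2\subset L_j^{1,2},\qquad L^4\cdot L^2\subset L^{4/3}.
\]
For the $L^4$ part of $M$ we also use $\nu^{s/2}\le\nu^{-1/2}$.

Next, $\|P_\nu u\|_{L^4}\lesssim\nu^{s/2}\|u\|_{X_\nu}$ and $\|P_\nu u\|_M\lesssim\nu^{s+1/2}\|u\|_{X_\nu}$. For $\nu=1$ the second bound holds because $L^4\subset M$. Since $P_\nu R_\lambda=0$ unless $\nu\lesssim\lambda$, summation in $\nu$ gives \eqref{XZ}. Finally, \eqref{Zinf} follows from \eqref{bern}.
\end{proof}

\section{Decomposition of the Duhamel term and its consequences}\label{duh}
The goal of this section is the following theorem.

\begin{theorem}[Estimates for the inhomogeneous equation]\label{linear}
Let $u\in C^1(I;\ell^2)$. Then
\begin{align}
\|u\|_X&\lesssim\|u(0)\|_{\ell^2}+\min\big(\|Lu\|_Y,\ \|Lu\|_{L^1\ell^2}\big),\label{lin0}\\
\|u\|_{X^s}&\lesssim\|u(0)\|_{\dot H^s}+\min\big(\|Lu\|_{Y^s},\ \|Lu\|_{L^1\ell^2}\big).\label{lins}
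\end{align}
Moreover, for every increasing sequence $(t_k)$ in $I$,
\begin{equation}\label{V2}
\sum_k\big\|e^{-it_{k+1}\Delta}u(t_{k+1})-e^{-it_k\Delta}u(t_k)\big\|_{\ell^2}^2\lesssim\|Lu\|_Y^2.
\end{equation}
\end{theorem}

Write $\mathcal I[F](t):=\int_0^te^{i(t-t')\Delta}F(t')\,dt'$. The main point is that a source on a hyperplane emits one free wave to each side, up to a localized remainder. In the continuum this decomposition is due to \cite[Section 7]{BIKT}. For a two-sided version for the fourth order equation on the line, see \cite[Section 3]{HIT}.

\begin{proposition}\label{decomp}
Let $F\in L^2$ be supported in $\{n_j=0\}$. Then
\[
P_{\nu,j}\mathcal I[F]=\sum_\pm\one_{\{\pm n_j>0\}}\,e^{it\Delta}P_{\nu,j}f_\pm+\mathcal R,\qquad\|f_\pm\|_{\ell^2}+\|\mathcal R\|_{X_{\nu,j}}\lesssim\nu^{-\frac12}\|F\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Extend $F$ by zero outside $I$. Let $\Omega_\pm:=\{\nu/2\le\pm\xi_j\le\pi-\nu/2\}$ and
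\[
K_\pm(t,n):=(2\pi)^{-d}\int_{\Omega_\pm}e^{i(n\cdot\xi-t\omega(\xi))}\chi_{\nu,j}(\xi)\,d\xi.
\]
The amplitudes $\one_{\Omega_\pm}\chi_{\nu,j}$ are smooth. With $*$ denoting space-time convolution, $P_{\nu,j}\mathcal I[F]=\sum_\pm(\one_{\{t>0\}}K_\pm)*F$. We replace the cutoff in time by a cutoff in space:
\[
\one_{\{t>0\}}K_\pm=\one_{\{\pm n_j>0\}}K_\pm+K_\pm'.
\]
Since $F$ is supported in $\{n_j=0\}$, the first kernel produces the truncated free wave, with
\[
\widehat{f_\pm}(\xi)=\one_{\Omega_\pm}(\xi)\int e^{it\omega(\xi)}\widehat F(t,\xi)\,dt.
\]
Here $\widehat F$ does not depend on $\xi_j$. The change of variables in the proof of Lemma \ref{free} gives the bound for $f_\pm$.

The kernel $K_\pm'$ is supported in $\{\pm tn_j\le0\}$. On this set, and for $\xi$ in the support of the amplitude,
\[
|n_j-2t\sin\xi_j|\gtrsim|n_j|+\nu|t|,\qquad|n_k-2t\sin\xi_k|\ge|n_k|-4\nu|t|.
\]
So the gradient of the phase has size $\gtrsim|n|+\nu|t|$, while its higher derivatives are $O(|t|)$. Integration by parts gives
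\[
|K_\pm'(t,n)|\lesssim\varrho(t,n):=\nu^d\big(1+\nu|n|+\nu^2|t|\big)^{-d-2}.
\]
Direct computation on $\R\times\Z^d$ shows that
\begin{equation}\label{rho}
\|\varrho\|_{L^\infty\ell^1}\lesssim1,\qquad\|\varrho\|_{L^2}\lesssim\nu^s,\qquad\|\varrho\|_{L_j^{\infty,1}}\lesssim\nu^{-1},\qquad\|\varrho\|_{L_k^{1,\infty}}\lesssim\nu^{2s+1}.
\end{equation}
Put $\mathcal R:=\sum_\pm K_\pm'*F$. The Cauchy--Schwarz inequality on the hyperplane and the third bound in \eqref{rho} give
\[
|\mathcal R|^2\lesssim\nu^{-1}\varrho*|F|^2.
\]
We take the four norms in \eqref{rho} of both sides and use Minkowski's inequality. This bounds the four parts of $\|\mathcal R\|_{X_{\nu,j}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We first show that
\begin{equation}\label{ret}
\|P_{\nu,j}\mathcal I[F]\|_{X_{\nu,j}}\lesssim\min\big(\nu^{-\frac12}\|F\|_{L_j^{1,2}},\ \nu^{\frac s2}\|F\|_{L^{4/3}}\big).
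\end{equation}
For the first bound, write $F$ as the sum of its restrictions to the hyperplanes $\{n_j=m\}$, and apply Proposition \ref{decomp} and Lemma \ref{free} to each of them.

For the second bound we use the argument of Christ and Kiselev \cite{CK}. We have $P_{\nu,j}=P_{\nu,j}\sum_{\nu/2\le\mu\le2\nu}P_\mu$. So Lemma \ref{free} and the dual of its $L^4$ bound give, for each interval $J\subset I$,
\[
\|u_J\|_{X_{\nu,j}}\lesssim\nu^{\frac s2}\|\one_JF\|_{L^{4/3}},\qquad u_J(t):=P_{\nu,j}\int_Je^{i(t-t')\Delta}F(t')\,dt'.
\]
Suppose $\|F\|_{L^{4/3}}=1$. Bisect $I$ repeatedly, so that $\|\one_JF\|_{L^{4/3}}^{4/3}=2^{-k}$ for each of the $2^k$ intervals $J$ of generation $k$. Then
\[
P_{\nu,j}\mathcal I[F]=\sum_{k\ge1}\sum_{(J,J')}\one_{J'}(t)\,u_J,
\]
where $J$ and $J'$ are the left and right halves of an interval of generation $k-1$. For fixed $k$ the intervals $J'$ are disjoint, and each part of the $X_{\nu,j}$ norm satisfies $\|\sum\one_{J'}u_J\|^2\le\sum\|u_J\|^2$. Generation $k$ therefore contributes $O(\nu^{s/2}2^{-k/4})$. This proves \eqref{ret}.

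Now $u=e^{it\Delta}u(0)-i\mathcal I[Lu]$. Lemma \ref{free} and almost orthogonality give $\|e^{it\Delta}f\|_X\lesssim\|f\|_{\ell^2}$. Together with \eqref{ret}, this gives \eqref{lin0} with $\|Lu\|_Y$. Together with Minkowski's inequality, it gives \eqref{lin0} with $\|Lu\|_{L^1\ell^2}$. Applying \eqref{lin0} to $R_Nu$ yields \eqref{lins}.

Finally, by duality Lemma \ref{free} gives
\[
\Big\|P_{\nu,j}\int_Je^{-it\Delta}(F_1+F_2)\,dt\Big\|_{\ell^2}\lesssim\nu^{\frac s2}\|\one_JF_1\|_{L^{4/3}}+\nu^{-\frac12}\|\one_JF_2\|_{L_j^{1,2}}.
\]
For disjoint intervals $J$, both norms on the right satisfy $\sum_J\|\one_JF\|^2\le\|F\|^2$. Summing the squares in $J$, $j$ and $\nu$ gives \eqref{V2}.
\end{proof}

\section{Multilinear estimates}\label{mul}

\subsection{Bilinear estimates}
\begin{lemma}\label{bil}
We have
\[
\|wu\|_{L^2}\lesssim\|w\|_Z\|u\|_X,\qquad\|wg\|_Y\lesssim\|w\|_Z\|g\|_{L^2}.
\]
\end{lemma}

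\begin{proof}
Since $s\ge\frac12$,
\[
[R_\lambda w]_\nu\le\min\big((\lambda/\nu)^{\frac12},(\nu/\lambda)^{\frac s2}\big)z_\lambda(w)\le\kappa(\lambda,\nu)z_\lambda(w).
\]
Both claims follow from \eqref{holder} and Schur's test.
\end{proof}

To pass between $\nabla S$ and its components in a frame, we must multiply by rough bounded functions.

\begin{definition}
A function $G$ is a \emph{multiplier} if $\|G\|_{L^\infty}\lesssim1$ and $\|(1-R_{\le r})G\|_{L^\infty\ell^2}\lesssim r^{-d/2}$ for $0<r\le\frac12$.
\end{definition}

\begin{proposition}\label{transfer}
Let $G$ be a multiplier. At each time, $\|Gf\|_{\dot H^s}\lesssim\|f\|_{\dot H^s}$ for $f\in\ell^2$. Moreover, let $u\in X^s$ and put
\begin{equation}\label{env}
c_\lambda:=\sum_\nu\kappa(\lambda,\nu)\,\nu^s\|R_\nu u\|_X.
\end{equation}
Then, for every $w$ with spectrum in $\{|\xi|\lesssim\lambda\}$,
\begin{align}
z_\lambda(Gu)&\lesssim c_\lambda,\label{tr1}\\
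\|R_\lambda(Gu)\,w\|_{L^2}&\lesssim\lambda^{-s}c_\lambda\|w\|_Z.\label{tr2}
\end{align}
\end{proposition}

\begin{proof}
Put $u_\nu:=R_\nu u$ and $z_\nu:=z_\nu(u)$. If $\nu\le\lambda/32$ or $\nu\ge32\lambda$, consideration of spectra shows that
\[
R_\lambda(Gu_\nu)=R_\lambda(G'u_\nu),\qquad G':=(1-R_{\le\max(\lambda,\nu)/32})G.
\]
By interpolation, $\|G'\|_{L^\infty\ell^p}\lesssim\max(\lambda,\nu)^{-d/p}$ for $p=2,4$. In view of \eqref{XZ}, for \eqref{tr1} it is enough to prove $z_\lambda(Gu_\nu)\lesssim\kappa(\lambda,\nu)z_\nu$. For $\nu\sim\lambda$ this holds because $G$ is bounded.

\smallskip
\noindent\underline{Case 1: $\nu\le\lambda/32$.} Boundedness of $G$ gives $\lambda^{-1/2}\|Gu_\nu\|_M\lesssim(\nu/\lambda)^{1/2}z_\nu$. By \eqref{Zinf},
\begin{align*}
\lambda^{\frac s2}\|G'u_\nu\|_{L^4}&\le\lambda^{\frac s2}\|G'\|_{L^\infty\ell^4}\|u_\nu\|_{L^4\ell^\infty}\lesssim(\nu/\lambda)^{\frac12}z_\nu,\\
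\lambda^s\|G'u_\nu\|_{L^\infty\ell^2}&\le\lambda^s\|G'\|_{L^\infty\ell^2}\|u_\nu\|_{L^\infty}\lesssim(\nu/\lambda)z_\nu.
\end{align*}

\noindent\underline{Case 2: $\nu\ge32\lambda$.} For the $L^4$ and $L^\infty\ell^2$ parts, boundedness of $G$ gives the factors $(\lambda/\nu)^{s/2}$ and $(\lambda/\nu)^s$. Let $k_\lambda$ be the modulus of the kernel of $R_\lambda$, so that $k_\lambda\lesssim\lambda^d$ and $\|k_\lambda\|_{\ell^1}\lesssim1$. By the Cauchy--Schwarz inequality,
\[
|R_\lambda(G'u_\nu)|^2\le(k_\lambda*|G'|^2)(k_\lambda*|u_\nu|^2)\lesssim(\lambda/\nu)^d\,k_\lambda*|u_\nu|^2.
\]
Taking the $B$ norm and using \eqref{MB}, we get $\lambda^{-1/2}\|R_\lambda(G'u_\nu)\|_M\lesssim(\lambda/\nu)^{(d-1)/2}z_\nu$.

\smallskip
This proves \eqref{tr1}. The bounds for the $\ell^2$ part hold at each fixed time and use only $\|u_\nu\|_{\ell^2}$, so they also prove the $\dot H^s$ estimate.

We turn to \eqref{tr2}. Since $R_\lambda$ is of type $\K$ and the hypotheses on $w$ are translation invariant, it suffices to bound $Gu_\nu w$ for $\nu>\lambda/32$ and $G'u_\nu w$ for $\nu\le\lambda/32$. In the first case Lemma \ref{bil} gives
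\[
\|Gu_\nu w\|_{L^2}\lesssim\lambda^{-s}(\lambda/\nu)^s\,\nu^s\|u_\nu\|_X\|w\|_Z.
\]
In the second case \eqref{Zinf} gives $\|w\|_{L^4\ell^\infty}\lesssim\lambda^{1/2}\|w\|_Z$, and hence
\[
\|G'u_\nu w\|_{L^2}\le\|G'\|_{L^\infty\ell^2}\|u_\nu\|_{L^4\ell^\infty}\|w\|_{L^4\ell^\infty}\lesssim\lambda^{-s}(\nu/\lambda)^{\frac12}z_\nu\|w\|_Z.
\]
Summation in $\nu$ completes the proof.
\end{proof}

\subsection{Estimates for potential and magnetic terms}
\begin{definition}
Consider sequences $(V_\lambda)$ in which $V_\lambda$ has spectrum in $\{|\xi|\le4\lambda\}$, and the quantity
\begin{equation}\label{Vnorm}
\sum_\lambda\lambda^{-1}\|V_\lambda\|_B+\Big(\sum_\lambda\lambda^{2s}\|V_\lambda\|_{L^2}^2\Big)^{\frac12}.
\end{equation}
Let $\|V\|_{\mathcal V}$ be its infimum over the representations $V=\sum_\lambda V_\lambda$. Let $\|a\|_{\mathcal A}$ be its infimum over the representations $a=\sum_\lambda\lambda^{-1}V_\lambda$.
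\end{definition}

When \eqref{Vnorm} is finite, both series converge in $B$, and hence in $L^2\ell^\infty$.

\begin{theorem}\label{pert}
We have
\begin{align}
\|Vu\|_Y&\lesssim\|V\|_{\mathcal V}\|u\|_X,&\|aD_ju\|_Y&\lesssim\|a\|_{\mathcal A}\|u\|_X,\label{p0}\\
\|Vu\|_{Y^s}&\lesssim\|V\|_{\mathcal V}\|u\|_{X^s},&\|aD_ju\|_{Y^s}&\lesssim\|a\|_{\mathcal A}\|u\|_{X^s}.\label{ps}
\end{align}
\end{theorem}

\begin{proof}
We may assume that \eqref{Vnorm} equals $1$. By \eqref{symb},
\[
Vu=\sum_{\lambda,\nu}V_\lambda P_\nu u,\qquad aD_ju=\sum_{\lambda,\nu}\frac\nu\lambda\,V_\lambda P_\nu\K u.
\]
So \eqref{p0} follows from Schur's test once we show that
\begin{equation}\label{matrix}
\sum_\lambda\max(1,\nu/\lambda)\,\|V_\lambda P_\nu u\|_{Y_\mu}\lesssim\kappa(\mu,\nu)\|u\|_{X_\nu}.
\end{equation}

\noindent\underline{Case 1: $\lambda\le\nu/16$.} On the spectrum of $V_\lambda P_\nu u$ we have $\nu/4\le\sigma\le3\nu$, so only $\mu\sim\nu$ contributes. Both bounds in \eqref{holder}, with $w=|V_\lambda|^{1/2}$, and \eqref{MB} give
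\[
\|V_\lambda P_\nu u\|_{Y_\mu}\lesssim\nu^{-\frac12}\big\||V_\lambda|^{\frac12}\big\|_M\,\big\||V_\lambda|^{\frac12}P_\nu u\big\|_{L^2}\lesssim\nu^{-1}\|V_\lambda\|_B\|u\|_{X_\nu}.
\]
After multiplication by $\nu/\lambda$, the sum in $\lambda$ is controlled by the first term of \eqref{Vnorm}.

\smallskip
\noindent\underline{Case 2: $\lambda>\nu/16$.} Now $\sigma\lesssim\lambda$ on the spectrum, so only $\lambda\gtrsim\max(\mu,\nu)$ contributes. By \eqref{holder},
\[
\|V_\lambda P_\nu u\|_{Y_\mu}\lesssim\mu^{\frac s2}\|P_\nu u\|_{L^4}\|V_\lambda\|_{L^2}\lesssim(\mu\nu)^{\frac s2}\lambda^{-s}\|u\|_{X_\nu}.
\]
The sum in $\lambda$ gives the factor $(\mu\nu)^{s/2}\max(\mu,\nu)^{-s}\le\kappa(\mu,\nu)$. This proves \eqref{matrix}.

\smallskip
For \eqref{ps}, fix $N$ and split $u=u'+u''$ with $u':=R_{\le N/32}u$. By \eqref{p0}, the contribution of $u''$ to $N^s\|R_N(Vu)\|_Y$ or to $N^s\|R_N(aD_ju)\|_Y$ is
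\[
\lesssim\sum_{\nu>N/32}(N/\nu)^s\,\nu^s\|R_\nu u\|_X.
\]
For $u'$, only $\lambda\gtrsim N$ contributes. For such $\lambda$, \eqref{bern} and \eqref{XZ} give $\|u'\|_Z+\lambda^{-1}\|D_ju'\|_Z\lesssim\|u\|_{X^s}$. By the second bound of Lemma \ref{bil}, with $g=V_\lambda$, the contribution of $u'$ is
\[
\lesssim\|u\|_{X^s}\sum_{\lambda\gtrsim N}(N/\lambda)^s\,\lambda^s\|V_\lambda\|_{L^2}.
\]
Square summation in $N$ gives \eqref{ps}.
\end{proof}

\section{The moving frame and nonlinear estimates at the critical regularity}\label{gauge}

\subsection{Construction of the frame}
We work with families of functions indexed by $r\in(0,1]$. A dot denotes $r\pa_r$, and $\nabla^k$ denotes any product of $k$ differences $\nabla_j$.

\begin{definition}
A family $H=(H^r)$ is \emph{smooth} if $\|\nabla^kH^r\|_{L^\infty}\le C_kr^k$ for all $k\ge0$.
\end{definition}

Smooth families are preserved by sums, products, translations and $r^{-1}\nabla_j$. They are also preserved by composition with a smooth function $\Phi$. This follows by induction on $k$ from the chain rule
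\begin{equation}\label{chain}
\nabla_j\Phi(H)=\Big(\int_0^1D\Phi\big((1-\theta)H+\theta\tau_jH\big)\,d\theta\Big)\nabla_jH.
\end{equation}

\begin{lemma}\label{trunc}
Let $W:\Z^d\to\R^3$ satisfy $\|W\|_{\ell^\infty}\lesssim1$, $\nabla W\in\ell^2$ and $\|W\|_{\dot H^{d/2}}\le\delta\le1$. Then $W^r:=R_{\le r}W$ satisfies, for each $k\ge0$,
\begin{equation}\label{Wr}
r^{\frac d2}\|\nabla^k\dot W^r\|_{\ell^2}+\|\nabla^k\dot W^r\|_{\ell^\infty}+r^{-1}\|\nabla^{k+1}W^r\|_{\ell^\infty}\le C_k\delta r^k.
\end{equation}
If $|W|=1$, then $\big||W^r|-1\big|\lesssim\delta$.
\end{lemma}

\begin{proof}
We have $\|R_\lambda\nabla W\|_{\ell^2}\lesssim\delta\lambda^{-s}$, so \eqref{Wr} follows from \eqref{symb} and \eqref{bern}. Integration gives $\|W-W^r\|_{\ell^2}\lesssim\delta r^{-d/2}$. Hence every site is within distance $1/r$ of a site where $|W-W^r|\lesssim\delta$. Since $|\nabla W^r|\lesssim\delta r$, the last claim follows.
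\end{proof}

For the rest of this section, $S$ is a finite energy solution of \eqref{eq} such that
\begin{equation}\label{boot}
\sup_{t\in I}\|S(t)\|_{\dot H^{d/2}}\le\delta,
\end{equation}
where $\delta>0$ is a small constant depending only on $d$. Put
\[
q_j:=\nabla_jS,\qquad S^r:=R_{\le r}S,\qquad U^r:=\Pi(S^r).
\]
By Lemma \ref{trunc}, $|S^r|\ge\frac34$, so $U^r$ is a unit vector. It joins $U^0=Q$ to $U^1=S$. Fix $E_Q\in\C^3$ such that $(\Re E_Q,\Im E_Q,Q)$ is a positive orthonormal basis. We define $E^r$ by parallel transport:
\begin{equation}\label{ode}
\dot E^r=-\zeta^rU^r,\qquad\zeta^r:=E^r\cdot\dot U^r,\qquad E^0=E_Q.
\end{equation}

\begin{lemma}\label{frame}
Equation \eqref{ode} has a unique solution, and $(\Re E^r,\Im E^r,U^r)$ is a positive orthonormal basis. We have $E^r\in C^1(I;\ell^\infty)$, and $E^r\to E_Q$ in this space as $r\to0$. The family $(E^r)$ is smooth.
\end{lemma}

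\begin{proof}
Write \eqref{ode} as $\dot E^r=\Lambda^rE^r$ with $\Lambda^r:=-U^r(\dot U^r)^{\mathrm T}$. By \eqref{qual}, \eqref{bern} and $\pa_tS\in C(I;\ell^2)$, the norm of $\Lambda^r$ in $C^1(I;\ell^\infty)$ is at most $C(\En)r^s$. This is integrable against $dr/r$, which gives existence, uniqueness and the regularity in $t$. Along the flow $E^r\cdot U^r$ is constant, hence zero. It follows that $E^r\cdot E^r$ and $E^r\cdot\overline{E^r}$ are constant too.

The quantitative bounds do not involve the energy. By \eqref{Wr}, $\|\nabla^k\Lambda^r\|_{L^\infty}\le C_k\delta r^k$, and we may assume $\|\Lambda^r\|_{L^\infty}\le\frac12$. Let $k\ge1$ and suppose that $\nabla^lE^r=O(r^l)$ for $l<k$. The product rule gives $|r\pa_r\nabla^kE^r|\le\frac12|\nabla^kE^r|+C_kr^k$, where the coefficient $\frac12$ may also be replaced by $C(\En)r^s$. Since $\nabla^kE^0=0$, Gronwall's inequality yields
\[
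|\nabla^kE^r|\le C_k\int_0^r(r/\rho)^{\frac12}\rho^k\,\frac{d\rho}\rho\lesssim r^k.\qedhere
\]
\end{proof}

We write $E:=E^1$. A \emph{frame coefficient} is a fixed smooth function of finitely many translates of $S$ and $E$.

\begin{lemma}\label{coef}
Every frame coefficient is a multiplier. Moreover, if $W$ is as in Lemma \ref{trunc}, then
\begin{equation}\label{moser}
\|\Pi(W)\|_{\dot H^{d/2}}\lesssim\|W\|_{\dot H^{d/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a frame coefficient, and let $G^r$ be the same function of $S^r$ and $E^r$. Then $G=G^0+\int_0^1\dot G^r\,dr/r$, where $G^0$ is constant. By \eqref{ode}, $\dot G^r$ is a finite sum of smooth families times translates of components of $\dot S^r$. So \eqref{Wr} gives $\|\nabla^k\dot G^r\|_{\ell^2}\lesssim r^{k-d/2}$. Taking $k=0$ and $k=d$, and using Plancherel's theorem, we get
\[
\|(1-R_{\le\rho})G\|_{\ell^2}\lesssim\int_0^1\min\big(1,(r/\rho)^d\big)\,r^{-\frac d2}\,\frac{dr}r\lesssim\rho^{-\frac d2}.
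\]
In the same way, smooth functions of $(W,\tau_jW)$ are multipliers. Thus \eqref{moser} follows from \eqref{chain} and Proposition \ref{transfer}.
\end{proof}

Our unknown is $\psi=(\psi_1,\dots,\psi_d)$, where
\[
\psi_j:=E\cdot q_j\in C^1(I;\ell^2).
\]
The part of $q_j$ orthogonal to $S$ is $\Re(\psi_j\bar E)$, and $q_j\perp S+\tau_jS$. Therefore
\begin{equation}\label{qpsi}
q_j=\Re(\psi_j\Gamma_j),\qquad\Gamma_j:=\bar E-\frac{\bar E\cdot\tau_jS}{1+S\cdot\tau_jS}\,S.
\end{equation}
Since $|q_j|\lesssim\delta$, the denominator is close to $2$, and the components of $\Gamma_j$ are frame coefficients.

\subsection{Estimates for the connection}
Let $c_\lambda$ be given by \eqref{env} with $u=\psi$, and put $c_r:=c_\lambda$ for $\lambda/2<r\le\lambda$. Then
\begin{equation}\label{slow}
\sum_\lambda c_\lambda^2\lesssim\|\psi\|_{X^s}^2,\qquad\kappa(\lambda,\mu)\,c_\mu\le c_\lambda.
\end{equation}

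\begin{definition}
Let $G$ denote a frame coefficient and let $\psi'$ denote one of $\psi_j,\bar\psi_j$. A \emph{high factor} is a family of the form $f^r=\sum_{\lambda\sim r}\K R_\lambda(G\psi')$. A \emph{low factor} is a family of the form $g^r=\K R_{\le r}(G\psi')$. A family is \emph{admissible} if it is a finite sum of products $H^rf^rg^r$ of a smooth family, a high factor and a low factor.
\end{definition}

By \eqref{bern} and the product rule, these classes are preserved by translations, conjugation and $r^{-1}\nabla_j$. The admissible families that occur below are piecewise continuous in $r$ with values in $L^2$, so their integrals are Bochner integrals.

\begin{proposition}\label{integ}
If $(b^r)$ is admissible, then
\[
\Big\|\int_0^1b^r\,\frac{dr}r\Big\|_{\mathcal V}+\Big\|\int_0^1\frac{b^r}r\,\frac{dr}r\Big\|_{\mathcal A}\lesssim\|\psi\|_{X^s}^2.
\]
\end{proposition}

\begin{proof}
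By \eqref{tr1} and \eqref{slow},
\[
\|f^r\|_M\lesssim r^{\frac12}c_r,\qquad\|g^r\|_M\lesssim\sum_{\mu\lesssim r}\mu^{\frac12}c_\mu\lesssim r^{\frac12}c_r,\qquad\|g^r\|_Z\lesssim\|\psi\|_{X^s}.
\]
We use \eqref{MB}, and \eqref{tr2} with $w$ a translate of $g^r$. This gives
\begin{equation}\label{br}
\|b^r\|_B\lesssim rc_r^2,\qquad\|b^r\|_{L^2}\lesssim r^{-s}c_r\|\psi\|_{X^s}.
\end{equation}
The family $r^{-2d}\Delta^db^r$ is admissible as well. By \eqref{symb}, $R_\lambda b^r$ therefore satisfies \eqref{br} with the additional factor $(r/\lambda)^{2d}$.

For $\theta\in\{0,1\}$ put
\[
V_\lambda:=\int_{\lambda/2}^\lambda\Big(\frac\lambda r\Big)^\theta R_{\le\lambda}b^r\,\frac{dr}r+\int_0^{\lambda/2}\Big(\frac\lambda r\Big)^\theta R_\lambda b^r\,\frac{dr}r.
\]
Then $V_\lambda$ has spectrum in $\{|\xi|\le4\lambda\}$, and $\sum_\lambda\lambda^{-\theta}V_\lambda=\int_0^1r^{-\theta}b^r\,dr/r$. Moreover
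\[
\lambda^{-1}\|V_\lambda\|_B\lesssim\sum_{\mu\le\lambda}(\mu/\lambda)^{2d}c_\mu^2,\qquad\lambda^s\|V_\lambda\|_{L^2}\lesssim\|\psi\|_{X^s}\sum_{\mu\le\lambda}(\mu/\lambda)^{2d-1-s}c_\mu.
\]
By \eqref{slow}, the quantity \eqref{Vnorm} is $\lesssim\|\psi\|_{X^s}^2$.
\end{proof}

The connection coefficients of the frame are
\begin{equation}\label{conn}
\alpha_j:=\tfrac12E\cdot\tau_j\bar E-1,\qquad\beta_j:=\alpha_j+\tau_j^{-1}\bar\alpha_j,\qquad A:=\tfrac1{2i}\bar E\cdot\pa_tE.
\end{equation}
A \emph{quadratic potential} is a finite sum of terms, each of which is a frame coefficient times two translates of components of $q_1,\dots,q_d$.

\begin{proposition}\label{connest}
We have $|\alpha_j|\lesssim\delta^2$. For every quadratic potential $V$,
\[
\|\alpha_j\|_{\mathcal A}+\|\beta_j\|_{\mathcal V}+\|A\|_{\mathcal V}+\|V\|_{\mathcal V}\lesssim\|\psi\|_{X^s}^2.
\]
\end{proposition}

\begin{proof}
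Define $\alpha_j^r,\beta_j^r,A^r,V^r$ by replacing $E$, $S$ and $q_j$ with $E^r$, $S^r$ and $\nabla_jS^r$. All four tend to zero uniformly as $r\to0$. By Proposition \ref{integ}, it suffices to show that $r\dot\alpha_j^r$, $\dot\beta_j^r$, $\dot A^r$ and $\dot V^r$ are admissible.

Equation \eqref{eq} has the divergence form $\pa_tS=\sum_j\tau_j^{-1}\nabla_j(S\times q_j)$. We combine this with \eqref{symb}, \eqref{bern}, \eqref{chain} and \eqref{qpsi}. Componentwise, we find that:
\begin{itemize}
\item $r\dot S^r$, $\nabla_j\dot S^r$, $r\zeta^r$, $\nabla_j\zeta^r$, and $r\dot G^r$ for a frame coefficient $G$, are finite sums of smooth families times high factors;
\item $\nabla_jS^r$, $\nabla_jU^r$ and $r^{-1}\pa_tU^r$ are finite sums of smooth families times low factors.
\end{itemize}
We now omit the index $r$. From \eqref{ode} and $E\cdot U=0$ we obtain
\[
2\dot\alpha_j=\zeta\,(\tau_j\bar E\cdot\nabla_jU)-(\tau_j\bar\zeta)(E\cdot\nabla_jU).
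\]
Hence $r\dot\alpha_j$ is admissible. Also $|\dot\alpha_j|\lesssim\delta^2r$, which gives the pointwise bound.

Since $\zeta(\bar E\cdot\nabla_jU)-\bar\zeta(E\cdot\nabla_jU)$ is purely imaginary,
\[
2\Re\dot\alpha_j=\Re\big[\zeta\,(\nabla_j\bar E\cdot\nabla_jU)-(\nabla_j\bar\zeta)(E\cdot\nabla_jU)\big].
\]
This is admissible, because $r^{-1}\nabla_jE$ is smooth. The identity $\beta_j=2\Re\alpha_j-\tau_j^{-1}\nabla_j\bar\alpha_j$ now shows that $\dot\beta_j$ is admissible.

Next, $U\cdot\pa_tE=-E\cdot\pa_tU$ gives
\[
2i\dot A=-\bar\zeta\,(U\cdot\pa_tE)-\zeta\,(\bar E\cdot\pa_tU)=2i\Im\big(\bar\zeta\,E\cdot\pa_tU\big),
\]
which is admissible.

Finally, the terms of $\dot V$ have the form $G\,(\nabla\dot S)(\nabla S)$ or $(r\dot G)(\nabla S)(r^{-1}\nabla S)$, up to translations. Both are admissible, because $r^{-1}\nabla S^r$ is smooth by \eqref{Wr}.
\end{proof}

\subsection{Nonlinear estimates}
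\begin{theorem}\label{nonlin}
Assume \eqref{boot}. Then
\[
\|L\psi\|_{Y^s}\lesssim\|\psi\|_{X^s}^3,\qquad\|L\psi\|_Y\lesssim\|\psi\|_{X^s}^2\|\psi\|_X.
\]
Let $W\in C^1(I;\ell^2)$ be an $\R^3$-valued solution of the linearized equation
\begin{equation}\label{linearized}
\pa_tW=S\times\Delta W+W\times\Delta S,\qquad S\cdot W=0.
\end{equation}
Then $v:=E\cdot W$ satisfies $\|Lv\|_Y\lesssim\|\psi\|_{X^s}^2\|v\|_X$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{eqframe} with $(W,\Theta)=(q_j,\tau_j\Delta S)$. This is allowed because
\[
\pa_tq_j=S\times\Delta q_j+q_j\times\tau_j\Delta S.
\]
For \eqref{linearized} we apply it with $\Theta=\Delta S$. Let us go through the terms of \eqref{Lv}.

The coefficients $p_e'$ are quadratic potentials, by \eqref{pprime} and the bound $|p_e-1|\lesssim\delta^2$. The vector $\Theta$ is a linear combination of translates of $S$ whose coefficients sum to zero, and $S\cdot\tau_mS=1-\frac12|\tau_mS-S|^2$. So $S\cdot\Theta$ is a quadratic potential too.

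The last line of \eqref{Lv} vanishes in the case \eqref{linearized}. For $W=q_j$ we have $S\cdot q_j=-\frac12|q_j|^2$, so this line is cubic in translates of $q_1,\dots,q_d$. We substitute \eqref{qpsi} for one of the three factors.

Thus $L\psi_j$ is the sum of $-\sum_k\alpha_kD_k\psi_j$ and finitely many terms $V\tau_m\psi'$. Here $V$ is $\beta_k$, $A$ or a quadratic potential, up to sign. The same holds for $Lv$, with $v,\bar v$ in place of $\psi'$. The claims follow from Proposition \ref{connest} and Theorem \ref{pert}.
\end{proof}

\section{Proofs of the main results}\label{proofs}
The map $S(t)\mapsto-S(-t)$ preserves \eqref{eq}. So it is enough to prove Theorems \ref{main} and \ref{stab} for $t\ge0$.

\subsection{Proof of Theorem \ref{main}}
(Global bounds.) We may assume that $\eps:=\|S_0\|_{\dot H^{d/2}}$ is positive and that $\eps_0<\delta$. Let $T^*>0$ be the supremum of the times $T$ for which \eqref{boot} holds on $[0,T]$. For $T<T^*$ let $m(T)$ be the $X^s$ norm of $\psi$ on $[0,T]$.

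By Lemma \ref{coef} and Proposition \ref{transfer}, $\|\psi(0)\|_{\dot H^s}\lesssim\eps$. Since $L\psi$ is continuous with values in $\ell^2$, \eqref{lins} shows that $m(T)$ is finite and that $\limsup_{T\to0}m(T)\lesssim\eps$. Each of the norms that make up $m(T)$ is continuous in $T$, so $m$ is continuous by dominated convergence. By \eqref{lins} and Theorem \ref{nonlin},
\[
m(T)\le C\eps+Cm(T)^3.
\]
If $\eps_0$ is small, continuity gives $m(T)\lesssim\eps$ for all $T<T^*$. Then \eqref{qpsi} and \eqref{tr1} give
\[
\sup_{0\le t\le T}\|S(t)\|_{\dot H^{d/2}}\lesssim\sum_j\|q_j\|_Z\lesssim m(T)\lesssim\eps.
\]
For small $\eps_0$ the left side is at most $\delta/2$. Hence $T^*=\infty$, and the first bound in \eqref{bounds} holds.

By \eqref{lin0}, $\|\psi\|_X$ is finite on each $[0,T]$. By Theorem \ref{nonlin}, $\|\psi\|_X\lesssim\|\psi(0)\|_{\ell^2}+\eps^2\|\psi\|_X$. Therefore
\begin{equation}\label{Xbound}
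\|\psi\|_X+\|L\psi\|_Y\lesssim\En(S_0)^{\frac12}
\end{equation}
uniformly in $T$. The second bound in \eqref{bounds} follows, since $|q_j|\lesssim|\psi_j|$ and $\|\psi\|_{L^4}\lesssim\sum_\nu\nu^{s/2}\|\psi\|_{X_\nu}\lesssim\|\psi\|_X$.

\smallskip
(Scattering.) By \eqref{V2} and \eqref{Xbound}, the curve $e^{-it\Delta}\psi(t)$ has bounded quadratic variation on $[0,\infty)$. It therefore converges in $\ell^2$ as $t\to\infty$. Free solutions with $\ell^2$ data tend to zero in $\ell^\infty$, by the decay of the kernel and density. Hence $\|\nabla S(t)\|_{\ell^\infty}\to0$. By \eqref{ode} and \eqref{qual}, for every $\rho\in(0,1]$,
\[
\|S-Q\|_{\ell^\infty}+\|E-E_Q\|_{\ell^\infty}\lesssim\int_0^1\|\dot S^r\|_{\ell^\infty}\frac{dr}r\lesssim\rho^s\En(S_0)^{\frac12}+\rho^{-1}\|\nabla S\|_{\ell^\infty}.
\]
So the left side tends to zero as $t\to\infty$.

Put $u:=E_Q\cdot S\in\dot H^1$. Then
\[
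\nabla_ju-\psi_j=(E_Q-E)\cdot q_j,\qquad\nabla_j(Q\cdot S)=(Q-S)\cdot q_j-\tfrac12|q_j|^2,
\]
and both expressions tend to zero in $\ell^2$. Thus $Q\cdot S-1\to0$ in $\dot H^1$, and $e^{-it\Delta}u(t)$ converges in $\dot H^1$ to some $u_+$. We set $w_+:=\Re(u_+\bar E_Q)$. Since
\[
S=\Re(u\bar E_Q)+(Q\cdot S)Q,\qquad e^{tQ\times\Delta}w_+=\Re\big((e^{it\Delta}u_+)\bar E_Q\big),
\]
we obtain \eqref{scat}.\qed

\subsection{Proof of Theorem \ref{stab}}
As in \cite{Ta,BIKT}, we integrate a bound for the linearized equation along a path of data.

\smallskip
(Linearized bound.) Let $S$ be as in Theorem \ref{main}, and let $W\in C^1(\R;\ell^2)$ solve \eqref{linearized}. By \eqref{lin0} and Theorem \ref{nonlin}, $v=E\cdot W$ satisfies $\|v\|_X\lesssim\|v(0)\|_{\ell^2}+\eps_0^2\|v\|_X$ on each $[0,T]$, and $\|v\|_X$ is finite. Since $|v|=|W|$, for small $\eps_0$ we get
\begin{equation}\label{linbound}
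\sup_{t\ge0}\|W(t)\|_{\ell^2}\lesssim\|W(0)\|_{\ell^2}.
\end{equation}

(Path of data.) We may assume that $\gamma:=\|S_0-S_0'\|_{\ell^2}$ is positive and finite. Let $r:=\min(1,(c/\gamma)^{2/d})$, with $c>0$ so small that \eqref{bern} gives $\|R_{\le r}(S_0-S_0')\|_{\ell^\infty}\le\frac14$. We join $S_0$ to $S_0'$ in three steps. First follow $R_{\le\rho}S_0$ as $\rho$ decreases from $1$ to $r$. Then follow the segment from $R_{\le r}S_0$ to $R_{\le r}S_0'$. Finally follow $R_{\le\rho}S_0'$ as $\rho$ increases from $r$ to $1$.

This path is piecewise $C^1$ in $S_0+\ell^2$. The segment has length at most $\gamma$. The other two pieces are trivial if $r=1$. If $r<1$, they have length $\lesssim\eps_1r^{-d/2}\lesssim\gamma$ by \eqref{Wr}. Every function on the path is $O(1)$ in $\ell^\infty$ and has $\dot H^{d/2}$ norm at most $\eps_1$. By Lemma \ref{trunc}, its modulus is at least $\frac12$ if $\eps_1$ is small.

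Applying $\Pi$, we get a path $S_0^\theta$ of finite energy spin configurations from $S_0$ to $S_0'$, of length $\lesssim\gamma$. By \eqref{moser}, $\|S_0^\theta\|_{\dot H^{d/2}}\le\eps_0$ if $\eps_1$ is small. The flow of \eqref{eq} is smooth on $S_0+\ell^2$, and the derivative in $\theta$ of the corresponding solutions solves \eqref{linearized}. Integrating \eqref{linbound} in $\theta$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{conv}}
We use two known facts on $\R^d$.
\begin{itemize}
\item (\cite[Theorem 1.1]{BIKT}.) If $\phi_0:\R^d\to\Sph$, $\phi_0-Q\in H^\infty$ and $\|\phi_0-Q\|_{\dot H^{d/2}}$ is small, then \eqref{SM} has a unique solution with $\phi-Q\in C(\R;H^\infty)$. It satisfies $\sup_t\|\phi(t)-Q\|_{\dot H^{d/2}}\lesssim\|\phi_0-Q\|_{\dot H^{d/2}}$.
\item (\cite[Theorem 2.87]{BCD} and scaling.) If $\Phi$ is smooth, $\Phi(0)=0$ and $f\in H^{d/2}\cap L^\infty$, then $\|\Phi(f)\|_{\dot H^{d/2}}\le C(\|f\|_{L^\infty})\|f\|_{\dot H^{d/2}}$.
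\end{itemize}

(Smooth approximations.) Let $0<\eta\le1$. We have $\|\phi_0-J_\eta\phi_0\|_{L^2}\lesssim\eps_2\eta^{d/2}$ and $\|\nabla_xJ_\eta\phi_0\|_{L^\infty}\lesssim\eps_2/\eta$. As in Lemma \ref{trunc}, this gives $\big||J_\eta\phi_0|-1\big|\lesssim\eps_2$. By the two facts above, for small $\eps_2$ the datum $\Pi(J_\eta\phi_0)$ gives a global smooth solution $\phi^\eta$ of \eqref{SM}, with $\dot H^{d/2}$ norm $\lesssim\eps_2$.

For $h\le\eta$, let $S^{h,\eta}$ solve \eqref{eq} with data $\Pi(J_\eta\phi_0)(hn)$, and put $\phi_{h,\eta}(t,x):=S^{h,\eta}(t/h^2,\lfloor x/h\rfloor)$. Thus $\phi_{h,h}=\phi_h$. If $f\in L^2(\R^d)$ has Fourier support in $\{|\xi|\le1/h\}$, the Poisson summation formula gives
\[
\|f(h\,\cdot)\|_{\dot H^a(\Z^d)}\sim h^{a-\frac d2}\|f\|_{\dot H^a(\R^d)},\qquad a\ge0.
\]
The case $a=d/2$ and \eqref{moser} give $\|S^{h,\eta}(0)\|_{\dot H^{d/2}}\lesssim\eps_2$. The case $a=0$ and Theorem \ref{stab} then give
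\begin{equation}\label{close}
\sup_{t\in\R}\|\phi_h(t)-\phi_{h,\eta}(t)\|_{L^2}\lesssim\|(J_h-J_\eta)\phi_0\|_{L^2}\lesssim\eta^{\frac d2}.
\end{equation}

(Consistency.) Fix $\eta$ and $T$; in this step constants may depend on both. We work on $h\Z^d$, with the difference quotients $\nabla_h,\Delta_h$ and the norm $\|f\|^2=h^d\sum|f|^2$. Let $\Sigma(t,x):=S^{h,\eta}(t/h^2,x/h)$, and let $\Psi$ be the restriction of $\phi^\eta$ to $h\Z^d$. By Taylor's formula,
\[
\pa_t\Psi=\Psi\times\Delta_h\Psi+F,\qquad\|F\|+\|\nabla_hF\|=O(h^2)\quad\text{for }|t|\le T.
\]
The difference $W:=\Sigma-\Psi$ vanishes at $t=0$ and solves
\[
\pa_tW=\Sigma\times\Delta_hW+W\times\Delta_h\Psi-F.
\]
We take the inner product with $W-\Delta_hW$ and sum by parts. Note that $(\Sigma\times\Delta_hW)\cdot W=(\Psi\times\Delta_hW)\cdot W$, and that the difference quotients of $\Psi$ are bounded. This gives
\[
\frac{d}{dt}\big(\|W\|^2+\|\nabla_hW\|^2\big)=O\big(\|W\|^2+\|\nabla_hW\|^2+h^4\big).
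\]
By Gronwall's inequality, $\|W\|=O(h^2)$. The piecewise constant extension of $\Psi$ is within $O(h)$ of $\phi^\eta$ in $L^2$. Hence $\sup_{|t|\le T}\|\phi_{h,\eta}-\phi^\eta\|_{L^2}\to0$ as $h\to0$.

\smallskip
(Conclusion.) Together with \eqref{close}, this gives
\[
\limsup_{h\to0}\ \sup_{|t|\le T}\|\phi_h(t)-\phi^\eta(t)\|_{L^2}\le C\eta^{\frac d2},
\]
with $C$ independent of $\eta$ and $T$. So $\phi_h-Q$ is Cauchy in $C([-T,T];L^2)$ as $h\to0$, for every $T$. Its limit $\phi-Q$ satisfies $\sup_{t\in\R}\|\phi(t)-\phi^\eta(t)\|_{L^2}\le C\eta^{d/2}$, and $\phi(0)=\phi_0$. Since $d/2>1$, interpolation with the uniform $\dot H^{d/2}$ bound shows that $\phi^\eta-\phi\to0$ in $L^\infty(\R;H^1)$. We may therefore pass to the limit in $\pa_t\phi^\eta=\sum_j\pa_{x_j}(\phi^\eta\times\pa_{x_j}\phi^\eta)$.\qed

\appendix
\section{Derivation of the equation in the moving frame}\label{app}
Let $e$ range over $\pm e_1,\dots,\pm e_d$, and put
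\[
\nabla_e:=\tau_e-1,\qquad p_e:=\tfrac12E\cdot\tau_e\bar E,\qquad p_e':=\tfrac12E\cdot\tau_eE.
\]
In the notation \eqref{conn}, $p_{e_j}=1+\alpha_j$ and $p_{-e_j}=1+\tau_j^{-1}\bar\alpha_j$.

\begin{lemma}\label{eqframe}
We have
\begin{equation}\label{pprime}
4p_ep_e'=-(E\cdot\nabla_eS)^2.
\end{equation}
If $W$ and $\Theta$ are $\R^3$-valued and $\pa_tW=S\times\Delta W+W\times\Theta$, then $v:=E\cdot W$ satisfies
\begin{equation}\label{Lv}
\begin{aligned}
Lv={}&-\sum_j\big(\alpha_jD_jv+\beta_j\tau_j^{-1}v\big)-Av-\sum_ep_e'\,\tau_e\bar v+(S\cdot\Theta)v\\
&+(S\cdot W)\,E\cdot(\Delta S-\Theta)-\sum_e(E\cdot\nabla_eS)\,\tau_e(S\cdot W).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $y,y'\in\C^3$ we have
\begin{gather}
y=\tfrac12(\bar E\cdot y)E+\tfrac12(E\cdot y)\bar E+(S\cdot y)S,\label{expand}\\
E\cdot(y\times y')=i\big[(S\cdot y)(E\cdot y')-(S\cdot y')(E\cdot y)\big].\label{cross}
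\end{gather}
We expand $E$ in the frame at the neighboring site. By \eqref{expand},
\[
E=p_e\,\tau_eE+p_e'\,\tau_e\bar E+(E\cdot\nabla_eS)\,\tau_eS.
\]
Now \eqref{pprime} is the identity $E\cdot E=0$. Taking the product with $\tau_eW$ and summing in $e$, we get
\begin{equation}\label{EDW}
E\cdot\Delta W=\Delta v+\sum_e\big[(p_e-1)\tau_ev+p_e'\,\tau_e\bar v+(E\cdot\nabla_eS)\,\tau_e(S\cdot W)\big].
\end{equation}
Here $\sum_e(p_e-1)\tau_ev=\sum_j(\alpha_jD_jv+\beta_j\tau_j^{-1}v)$.

Next, $E\cdot\pa_tE=0$, and \eqref{cross} gives $S\cdot\pa_tE=-E\cdot\pa_tS=-iE\cdot\Delta S$. By \eqref{expand}, $\pa_tE=iAE-i(E\cdot\Delta S)S$. Using \eqref{cross} for $E\cdot\pa_tW$, we find
\[
i\pa_tv=-Av+(E\cdot\Delta S)(S\cdot W)-E\cdot\Delta W-(S\cdot W)(E\cdot\Theta)+(S\cdot\Theta)v.
\]
Substituting \eqref{EDW} gives \eqref{Lv}.
\end{proof}

\end{document}
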